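\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\card}{card}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\trsp}{^{\top}}
\newcommand{\fh}{\widehat{f}}
\newcommand{\wh}{\widehat{w}}
\newcommand{\thh}{\widehat{\theta}}
\newcommand{\ths}{\theta^{\star}}
\newcommand{\Cs}{C_{\star}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Calibrating Multi-task Regression and Variance Components\\ in Polynomial Time}
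\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to learn the matrix that encodes the similarity between several regression tasks, each with its own design. When the tasks are drawn from a Gaussian process, this is an instance of the variance components problem: one observes a single Gaussian vector of size $N$ whose covariance is an affine function of $d$ unknown parameters. The likelihood is not concave. We give a polynomial-time algorithm which solves this problem for every design, with no identifiability assumption. Its total quadratic risk exceeds that of the Bayes estimator knowing the parameters by $O(\sigma^2d\sqrt{\ln(\kappa N)})$, where $\sigma^2$ is the noise variance and $\kappa$ bounds the signal-to-noise ratio. An excess of order $\sigma^2d$ cannot be avoided in general. The algorithm also returns a covariance matrix of the model with Kullback--Leibler error $O(d\ln^{3/2}(\kappa N))$, and both bounds extend to misspecified models. Finally we show that, under a standard cryptographic assumption, no polynomial-time estimator satisfies a comparable oracle inequality for all deterministic tasks.
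\end{abstract}

\section{Introduction}

When $p$ regression problems are related, the observations collected for one of them carry information about the others. Multi-task kernel ridge regression \citep{Evg05} uses this information through a $p\times p$ matrix $M$, which says how much each task borrows from each other task. The benefit of the method depends on $M$, which is seldom known. It has to be learned from the data, and this raises a statistical question and a computational one.

With one task, $M$ is a real number. It can be chosen with an unknown noise level by minimal penalties \citep{AB11}, and with a constant excess risk by a convex program \citep{BY20}. \citet{SAB12} extended minimal penalties to $p$ tasks sharing one design. They proved oracle inequalities when $M$ ranges over a finite set, or over matrices with a known common eigenbasis. Their criterion is not convex in $M$, and they left open the treatment of larger sets of matrices, for which they had no algorithm. They also asked for a proof that the calibrated estimator improves on single-task regression; \citet{Sol13} gave one for particular configurations of tasks.

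In practice $M$ is often learned by viewing the tasks as a draw from a Gaussian process \citep{Bon08}. The covariance of the observations is then affine in $M^{-1}$, and we face the classical problem of variance components \citep{HR67,Rao71,And73}. Its theory is largely asymptotic and puts regularity conditions on the design \citep{PR90,Jia96}. For balanced designs there are closed-form estimators with finite-sample oracle inequalities \citep{EM72,Mat22}. For general designs there are two main methods. Moment estimators are easy to compute and are still being developed \citep{CWY26,XJ26}, but their efficient weights depend on the unknown covariance. Likelihood methods need no such weights, but the likelihood can have many local maxima \citep[see][for a recent discussion]{Joh26}. The closest computational guarantee we know is that of \citet{ZUR17}. They show that local search succeeds when the number of independent copies of the Gaussian vector exceeds a constant times its dimension. In regression only one copy is observed. To our knowledge, no polynomial-time method was known to have, on every design, an excess risk bounded by a polynomial in the number of parameters and in the logarithms of the sample size and of the signal-to-noise ratio.

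We give such a method in Section~\ref{sec.cov}. It applies to every convex model of covariance matrices, and its error is linear in the number of parameters (Theorem~\ref{thm.main}). In Section~\ref{sec.oracle} we deduce that the whole similarity matrix can be learned in polynomial time, with an oracle inequality whose leading constant is one and whose oracle is the best of all estimators. We also treat prediction at new points. Section~\ref{sec.lower} contains two lower bounds. The first shows that our remainder term is optimal up to the square root of a logarithm. The second shows that some assumption on the tasks is needed: if they are deterministic and arbitrary, competing with the best matrix $M$ is cryptographically hard.

\subsection{Notations}
\begin{itemize}
\item $N\ge2$ is the total number of observations, $p$ the number of tasks, and $d\ge1$ the number of unknown parameters.
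\item $A\preceq B$ means that $B-A$ is positive semidefinite. We write $A+\tau$ for $A+\tau I$.
\item $\norm{\cdot}$ is the Euclidean norm of a vector or the operator norm of a matrix, $\norm{\cdot}_F$ is the Frobenius norm, and $\norm{v}_A^2:=v\trsp Av$.
\item For positive definite matrices $A$ and $B$ of size $N$,
\[ D(A,B):=\tr(B^{-1}A)-N-\ln\det(B^{-1}A)\ge0 \]
is twice the Kullback--Leibler divergence $\mathrm{KL}(\N(0,A)\,\Vert\,\N(0,B))$.
\end{itemize}

\section{Tasks with Different Designs: Problem Set-up}\label{sec.setup}

\subsection{Regression with a Given Similarity Matrix}

Let $\F$ be a reproducing kernel Hilbert space whose kernel satisfies $k(x,x)\le1$. Observation $i$ concerns the task $j_i\in\{1,\dots,p\}$ at the point $X_i$:
\[ y_i=f^{j_i}(X_i)+\varepsilon_i,\qquad i=1,\dots,N . \]
In vector form, $y=f+\varepsilon$. Unless stated otherwise, the design $(X_i,j_i)_{i\le N}$ is deterministic and arbitrary, and $\varepsilon\sim\N(0,\sigma^2I_N)$ is independent of $f$. Multi-task ridge regression minimizes over $g\in\F^p$ the criterion
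\[ \frac1N\sum_{i=1}^N\big(y_i-g^{j_i}(X_i)\big)^2+\sum_{j,l=1}^pM_{j,l}\langle g^j,g^l\rangle_{\F} . \]
With $B:=\sigma^2(NM)^{-1}$, the fitted values are
\[ \fh_B=K_B(K_B+\sigma^2)^{-1}y=y-\sigma^2(K_B+\sigma^2)^{-1}y,\qquad (K_B)_{i,i'}:=B_{j_i,j_{i'}}\,k(X_i,X_{i'}) . \]
This formula makes sense for every $B\succeq0$.

Suppose that $(f^1,\dots,f^p)$ is a centered Gaussian process with $\E[f^j(x)f^l(x')]=B^\star_{j,l}k(x,x')$. Then $y\sim\N(0,K_{B^\star}+\sigma^2)$ and $\fh_{B^\star}=\E[f\mid y]$. Hence $\fh_{B^\star}$ has the smallest quadratic risk among all estimators, linear or not. It is the oracle we want to imitate.

\subsection{Convex Covariance Models}

We only use the fact that $K_B$ is linear in $B$, so we work in the following framework.

\begin{definition}\label{def.model}
A \emph{convex covariance model} is a compact convex set $\Theta\subset\R^d$ with nonempty interior, together with an affine map $\theta\mapsto C_\theta$ into the symmetric matrices of size $N$ and known numbers $\sigma^2>0$, $\kappa\ge1$ such that
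\[ \forall\theta\in\Theta,\qquad\sigma^2I_N\preceq C_\theta\preceq\kappa\sigma^2I_N . \]
\end{definition}

The map need not be injective, and the matrices $C_\theta$ need not commute. Our bounds depend on $\kappa$ only through $\ln\kappa$, so a very rough value is enough.

\begin{ex}[Arbitrary similarity matrix]\label{ex.full}
Take $\Theta=\{B:0\preceq B\preceq bI_p\}$ and $C_B=K_B+\sigma^2$. Then $d=p(p+1)/2$. Since $K_B\succeq0$ and $\tr K_B\le Nb$, we can take $\kappa=1+Nb/\sigma^2$.
\end{ex}

\begin{ex}[Unknown noise covariance]\label{ex.noise}
Suppose that the pairs $(X_i,j_i)$ are distinct and that, as in \citet{SAB12}, the errors at a common point are correlated through an unknown matrix $\Sigma$. The covariance of $\varepsilon$ is then $(\Xi_\Sigma)_{i,i'}=\Sigma_{j_i,j_{i'}}\mathbf 1_{X_i=X_{i'}}$. Take $\theta=(B,\Sigma)$ with $0\preceq B\preceq bI_p$ and $\sigma^2I_p\preceq\Sigma\preceq(\sigma^2+b)I_p$, and $C_\theta=K_B+\Xi_\Sigma$. Here $d=p(p+1)$ and $\kappa=1+(N+1)b/\sigma^2$.
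\end{ex}

\begin{ex}[Shared kernel]\label{ex.shared}
Suppose that the tasks are independent Gaussian processes with the same unknown kernel $\sum_{a=1}^d\theta_ak_a$. This covers the kernels $x\trsp Dx'$, $D\succeq0$, used in multi-task feature learning \citep{Arg08}. Now $d$ does not depend on $p$, and each task may have as few as one observation.
\end{ex}

\begin{ex}[Linear mixed models]
Take $C_\theta=\theta_1I_N+\sum_{a\ge2}\theta_aZ_aZ_a\trsp$ with arbitrary matrices $Z_a$, crossed or nested, and $\theta$ in a box on which $\theta_1\ge\sigma^2$ and $\theta_a\ge0$. Fixed effects are removed by projecting the data on the orthogonal complement of their design, which leaves a model of the same form.
\end{ex}

\section{Sampling from a Log-concave Density}\label{sec.sampling}

Our algorithm calls one subroutine, which we recall here. Running times count real arithmetic operations and oracle calls. We assume that membership in $\Theta$ can be tested, and that $\Theta$ lies between two known concentric balls of radii $r_0\le R_0$. In Example~\ref{ex.full}, $R_0/r_0=\sqrt p$.

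\begin{theorem}[\citealp{LV06,LV07}]\label{thm.LV}
Let $\varphi:\Theta\to[0,H]$ be a convex function given by an evaluation oracle, and let $\delta\in(0,1)$. One can draw a point whose law is within $\delta$, in total variation, of the density proportional to $e^{-\varphi}$ on $\Theta$, in time polynomial in $d$, $\ln(2R_0/r_0)$, $\ln(2+H)$ and $\ln(2/\delta)$.
\end{theorem}

These authors express the running time through the radius of a ball contained in a level set of the density. The form above follows because, by convexity, $\{\varphi\le\min\varphi+1\}$ contains a ball of radius $r_0/(1+H)$.

\section{Estimation of the Covariance Matrix}\label{sec.cov}

\subsection{The Algorithm}

Up to a constant, twice the negative log-likelihood is
\[ \ell(\theta):=y\trsp C_\theta^{-1}y+\ln\det C_\theta , \]
the sum of a convex term and a concave term. We first explain informally what the difficulty is. If $y\sim\N(0,C_{\ths})$, then for each fixed $\theta$,
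\[ \E\langle\nabla\ell(\theta),\theta-\ths\rangle=\norm{C_\theta^{-1/2}(C_{\ths}-C_\theta)C_\theta^{-1/2}}_F^2\ge0 . \]
On average, descending $\ell$ thus brings us closer to $\ths$. However, the iterates of a descent method depend on $y$. They are attracted by matrices $C_\theta$ which are far too small in a direction where $y$ happens to be small, and one such direction can reverse the sign above. We therefore replace minimization by sampling, which limits the dependence on $y$, and we arrange that only a logarithmic number of steps is needed.

\begin{algo}\label{algo}
\textbf{Input:} $y\in\R^N$ and a convex covariance model.
\begin{enumerate}
\item Fix any $\theta_0\in\Theta$ and set
\[ m:=\lceil2\ln(\kappa N)\rceil,\qquad T:=2m,\qquad\beta:=\frac1{4\sqrt T},\qquad\tau_t:=\kappa\sigma^2\sqrt N\,3^{-(t-1)/2} . \]
\item For $t=1,\dots,T$, draw $\theta_t$ from the density proportional to $e^{-\beta\varphi_t}$ on $\Theta$, where
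\begin{equation}\label{eq.phi}
\varphi_t(\theta):=\tr\big[(yy\trsp+\tau_t)(C_\theta+\tau_t)^{-1}\big]+\tr\big[(C_{\theta_{t-1}}+\tau_t)^{-1}C_\theta\big] .
\end{equation}
\item \textbf{Output:} $\displaystyle\thh:=\theta_T\quad$ and $\quad\displaystyle\wh:=\frac1m\sum_{t=m+1}^T(C_{\theta_t}+\tau_t)^{-1}y$.
\end{enumerate}
\end{algo}

To obtain $\varphi_t$ from $\ell$, add $\tau_tI_N$ to both $yy\trsp$ and $C_\theta$, then replace the concave term by its tangent at $\theta_{t-1}$. The function $\varphi_t$ is convex, so Theorem~\ref{thm.LV} applies to each step.

\subsection{Main Result}

We do not require the law of $y$ to belong to the model. We only assume that
\begin{equation}\label{H}
y\text{ has a positive }C^1\text{ density }\pi,\quad\text{and}\quad\E\norm{y}^2+\E\norm{\rho(y)}^2<\infty,\quad\text{where }\rho:=-\nabla\ln\pi .
\end{equation}
The distance to the model is measured by the relative Fisher information
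\[ J(\theta):=\E\norm{\rho(y)-C_\theta^{-1}y}^2_{C_\theta} , \]
which vanishes when $y\sim\N(0,C_\theta)$. From now on, expectations are taken over both the data and the draws of the algorithm.

\begin{theorem}\label{thm.main}
Consider any convex covariance model and assume \eqref{H}. For every $\ths\in\Theta$, with $\Cs:=C_{\ths}$, the output of Algorithm~\ref{algo} satisfies
\begin{align}
\E\norm{\wh-\Cs^{-1}y}^2_{\Cs}&\le35\,d\sqrt T+9J(\ths) ,\label{eq.score}\\
\E\,D(\Cs,C_{\thh})&\le5\,d\,T^{3/2}+TJ(\ths) ,\label{eq.KL}
\end{align}
where $T=2\lceil2\ln(\kappa N)\rceil$. If $y\sim\N(0,\Cs)$, then $J(\ths)=0$ and moreover
\begin{equation}\label{eq.lik}
\E\big[\ell(\thh)-\ell(\ths)\big]\le8\,d\,T^{3/2} .
\end{equation}
At the cost of adding $1$ to each right-hand side, the algorithm can be run in time polynomial in $N$, $d$, $\ln\kappa$, $\ln(2R_0/r_0)$ and $\ln(2+\norm{y}/\sigma)$.
\end{theorem}

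The proof is in Appendix~\ref{app.main}. The statements below are written for exact draws; approximate draws only change the numerical constants.

\begin{rem}[Independent copies]
Suppose we observe $n$ independent Gaussian vectors of dimension $q$, with covariance in a $d$-dimensional convex model. Stacking them gives a model of size $N=nq$. By \eqref{eq.KL}, the covariance of one vector is estimated within the model with Kullback--Leibler error $O(d\ln^{3/2}(\kappa nq)/n)$. This holds for every $n\ge1$, whereas the guarantee of \citet{ZUR17} needs $n$ to exceed a multiple of $q$. Unlike them, we do not claim to find the maximizer of the likelihood.
\end{rem}

\begin{rem}[Origin of the ingredients]
Linearizing the log-determinant is a standard device \citep[see, e.g.,][]{WN08}, and Lemma~\ref{lem.step} is a three-point inequality in the sense of \citet{CT93}. Lemma~\ref{lem.anneal} starts from the identity that links relative entropy and relative Fisher information under added Gaussian noise \citep{Ver10}. Inequalities close to Lemma~\ref{lem.gibbs} appear in \citet{Har04} and \citet{KV06}. Sampling instead of minimizing is the exponential mechanism of \citet{MT07}. The idea that randomization allows data to be reused $T$ times at a cost $\sqrt T$ comes from adaptive data analysis \citep{Dwo15,RZ16}, and the identity of \citet{Ste81} was applied to exponential weights by \citet{LB06}. The specific point of our proof is that the progress made by a step and the Fisher information it reveals about $y$ are controlled by the same quantity. No bound on the sensitivity of $\varphi_t$ to $y$ is then needed; such a bound would be polynomial in $\kappa$.
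\end{rem}

\section{Oracle Inequalities}\label{sec.oracle}

\subsection{Fixed Designs}

We return to $y=f+\varepsilon$ with $\varepsilon\sim\N(0,\sigma^2I_N)$. We write the model as $C_\theta=K_\theta+\sigma^2$ and define
\[ \fh:=y-\sigma^2\wh . \]
Apart from the small terms $\tau_t$, this is an average of $m$ ridge estimators.

\begin{theorem}\label{thm.oracle}
If $f\sim\N(0,K_{\ths})$ for some $\ths\in\Theta$, then
\begin{equation}\label{eq.oracle}
\E\norm{\fh-f}^2\le\inf_g\E\norm{g(y)-f}^2+35\,\sigma^2d\sqrt T ,
\end{equation}
where the infimum is over all measurable maps $g$, which may depend on the law of $f$. If $f$ has any law with $\E\norm f^2<\infty$, then
\begin{equation}\label{eq.oracle.mis}
\E\norm{\fh-f}^2\le\inf_g\E\norm{g(y)-f}^2+20\,\sigma^2\inf_{\theta\in\Theta}J(\theta)+70\,\sigma^2d\sqrt T .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app.oracle}. In Example~\ref{ex.full}, inequality \eqref{eq.oracle} gives, for every kernel, every design and every $0\preceq B^\star\preceq bI_p$,
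\begin{equation}\label{eq.multi}
\frac1N\E\norm{\fh-f}^2\le\inf_{B\succeq0}\frac1N\E\norm{\fh_B-f}^2+\frac{18\,\sigma^2p(p+1)\sqrt T}{N} .
\end{equation}

\subsection{Prediction at New Points}

Suppose now that the pairs $z_i=(X_i,j_i)$ are independent with an arbitrary unknown law $\nu$, and that $p\le N$. The tasks are a Gaussian process independent of the design, with $0\preceq B^\star\preceq bI_p$. Given the design and the tasks, the errors are independent centered Gaussian variables, and task $j$ has an unknown noise variance $s_j^\star\in[\sigma^2,\sigma^2+b]$. Given the design, this is a convex covariance model with $\theta=(B,s)$, $d=p(p+3)/2$ and $\kappa=1+(N+1)b/\sigma^2$.

Let $\mathcal D_i$ denote the first $i$ observations. Let $q_\theta(\cdot\mid z,\mathcal D_i)$ be the Gaussian predictive density of a new response at $z$ under the parameter $\theta$. Its squared Hellinger distance to the oracle prediction, averaged over a new input, is
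\[ H_i(\theta):=1-\iint\sqrt{q_\theta(u\mid z,\mathcal D_i)\,q_{\ths}(u\mid z,\mathcal D_i)}\,du\,d\nu(z) . \]
We round the output $\thh=(\widehat B,\widehat s)$ of Algorithm~\ref{algo} as follows. Let $r:=\sigma^2/(\kappa N(N+1))$. Round each entry of $\widehat B$ to the nearest multiple of $r/p$ and add $(r/2)I_p$. Round each $\widehat s_j$ up to a multiple of $r$. Call the result $\widetilde\theta$.

\begin{theorem}\label{thm.pred}
In this setting,
\[ \frac1N\sum_{i=0}^{N-1}\E\,H_i(\widetilde\theta)\le\frac{3\,d\,T^{3/2}}{N} . \]
\end{theorem}

The proof is in Appendix~\ref{app.oracle}. All terms are nonnegative, so the average over the last $\alpha N$ values of $i$ obeys the same bound divided by $\alpha$.

\subsection{Comments on Theorems~\ref{thm.oracle} and~\ref{thm.pred}}

\begin{rem}[Multi-task against single-task]
Under the Gaussian model, the best estimator that treats each task separately is $\fh_{B^\circ}$, where $B^\circ$ is the diagonal part of $B^\star$. By the Pythagorean theorem and \eqref{eq.multi},
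\[ \E\norm{\fh-f}^2\le\E\norm{\fh_{B^\circ}-f}^2-\E\norm{\fh_{B^\star}-\fh_{B^\circ}}^2+18\,\sigma^2p(p+1)\sqrt T . \]
So $\fh$ never loses more than the remainder term against any single-task method. It beats all of them as soon as the gain of the oracle exceeds this term.
\end{rem}

\begin{rem}[Scaling of $(N,p)$]
With $n$ observations per task, the remainder in \eqref{eq.multi} has order $\sigma^2p\sqrt T/n$. In Example~\ref{ex.shared} it has order $\sigma^2d\sqrt T/(np)$, which tends to zero when $p$ grows and $n$ stays fixed.
\end{rem}

\begin{rem}[Misspecification]\label{rem.mis}
If $y\sim\N(0,C_0)$ with $C_0$ outside the model, then $J(\theta)=D(C_0,C_\theta)+D(C_\theta,C_0)$. If $f$ is deterministic, then $J(\theta)=f\trsp C_\theta^{-1}f+\tr(\sigma^{-2}C_\theta+\sigma^2C_\theta^{-1})-2N$, and \eqref{eq.oracle.mis} yields
\[ \E\norm{\fh-f}^2\le20\inf_{\theta\in\Theta}\big\{\sigma^2f\trsp C_\theta^{-1}f+\tr K_\theta\big\}+70\,\sigma^2d\sqrt T . \]
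This bound involves $\tr K_\theta$ in place of the degrees of freedom, so it is weaker than a comparison with the risk of the best ridge estimator.
\end{rem}

\begin{rem}[Unknown noise covariance]
Theorem~\ref{thm.main} covers Example~\ref{ex.noise}, and Theorem~\ref{thm.pred} does not need the noise variances. Estimating $f$ itself requires telling the signal from the noise, which is impossible if $K_B$ can imitate $\Xi_\Sigma$. Let $\widehat\Sigma$ be any estimator built from the same data, for instance that of \citet{SAB12} when the design is common. Let $\Omega$ be the event $(1-\eta)\Sigma\preceq\widehat\Sigma\preceq(1+\eta)\Sigma$, where $\eta\le1$, and put $\fh=y-\Xi_{\widehat\Sigma}\wh$. Under the Gaussian model,
\[ \E[f\mid y]-\fh=\Xi_{\widehat\Sigma}(\wh-\Cs^{-1}y)+(\Xi_{\widehat\Sigma}-\Xi_\Sigma)\Cs^{-1}y . \]
Since $\Xi_\Sigma\preceq\Cs$, inequality \eqref{eq.score} gives $\E\big[\mathbf 1_\Omega\norm{\fh-\E[f\mid y]}^2_{\Xi_\Sigma^{-1}}\big]\le280\,d\sqrt T+2\eta^2N$.
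\end{rem}

\section{Lower Bounds}\label{sec.lower}

In this section $\sigma^2=1$ and $k(x,x')=\mathbf 1_{x=x'}$. This is the linear kernel on orthonormal inputs.

\subsection{A Statistical Limit}

The following bound is of Cram\'er--Rao type, and its constant is the one familiar from the estimator of \citet{EM72}.

\begin{proposition}\label{prop.lower}
Let the $p$ tasks be observed at the same $n$ distinct points, and let $f\sim\N(0,K_B)$. Then
\[ \liminf_{n\to\infty}\ \inf_{\widetilde f}\ \sup_{0\preceq B\preceq I_p}\Big\{\E\norm{\widetilde f-f}^2-\E\norm{\fh_B-f}^2\Big\}\ge p(p+1) , \]
where the infimum is over all estimators.
\end{proposition}

The proof is in Appendix~\ref{app.lower}. Thus, as a bound valid for all designs, \eqref{eq.multi} cannot be improved by more than a factor of order $\sqrt T$, whatever the computing time.

\subsection{A Computational Limit for Deterministic Tasks}

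The oracle inequalities of \citet{SAB12} concern a deterministic $f$. One may ask whether some efficient estimator satisfies \eqref{eq.multi} for every such $f$. We answer this under the following assumption.

\begin{itemize}
\item[(PRF)] There is a pseudorandom family of functions $\{0,1\}^\lambda\to\{0,1\}$, each computed by a Boolean circuit of fan-in two and depth $O(\ln\lambda)$. Pseudorandom means that no randomized polynomial-time algorithm with query access distinguishes a random member of the family from a uniformly random function with advantage $\lambda^{-O(1)}$.
\end{itemize}

Assumption (PRF) follows from the decisional Diffie--Hellman assumption, and also from the hardness of factoring Blum integers \citep{NR04}. In the next statement algorithms work on bits, and read $y$ to a polynomial number of digits.

\begin{theorem}\label{thm.hard}
Assume \textup{(PRF)} and let $c\ge1$. No randomized polynomial-time algorithm, given the design and $y$, returns an estimator $\widetilde f$ such that
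\begin{equation}\label{eq.hard}
\E\norm{\widetilde f-f}^2\le\inf_{0\preceq B\preceq N^{11}I_p}\E\norm{\fh_B-f}^2+p^cN^{1-1/c}
\end{equation}
for all $p\le N$, all designs made of distinct pairs, and all deterministic $f\in[-N,N]^N$.
\end{theorem}

The proof is in Appendix~\ref{app.hard}. The estimator $\widetilde f$ is not required to be a ridge estimator.

\begin{rem}[The obstacle is computational]
Any finite family of linear smoothers of norm at most one can be aggregated with leading constant one and a remainder proportional to the logarithm of its cardinality \citep[Theorem~2.1]{Bel18}. Apply this to a net of matrices $B$ with polynomially small mesh. This gives \eqref{eq.hard} with the remainder $O(p^2\ln N)$, in time $N^{O(p^2)}$. For Gaussian tasks and the same range of matrices, \eqref{eq.multi} gives the remainder $O(p^2\sqrt{\ln N})$ in polynomial time.
\end{rem}

\section{Conclusion and Future Work}

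We have shown that a convex model of Gaussian covariances can be fitted to a single observed vector in polynomial time, with an error that is linear in the number of parameters up to logarithmic factors. For multi-task regression with Gaussian tasks, this calibrates the full similarity matrix on arbitrary designs, with no prior knowledge of which tasks are related. For arbitrary deterministic tasks the same goal is out of reach under (PRF).

Our upper and lower bounds differ by a factor $\sqrt{\ln(\kappa N)}$, and we do not know whether a polynomial-time method can remove it. We also do not know whether the remainder can adapt to a low rank of $B^\star$. Finally, general log-concave samplers are slow, and we have not studied the algorithm numerically. A sampler designed for the potential \eqref{eq.phi} would be the first step towards practical use.

\appendix

\section{Proof of Theorem~\ref{thm.main}}\label{app.main}

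Dividing $y$ by $\sigma$ and $C_\theta$ by $\sigma^2$ changes none of the quantities in the theorem, so we assume $\sigma^2=1$. Note that $T\ge4$. Fix $\ths\in\Theta$. For $\theta\in\Theta$ and $\tau\ge0$, define
\begin{align*}
\Gamma_\tau(\theta)&:=(C_\theta+\tau)^{-1}-(\Cs+\tau)^{-1} ,\\
\Phi_\tau(\theta)&:=D(\Cs+\tau,C_\theta+\tau) ,\\
\I_\tau(\theta)&:=\tr\big[\Gamma_\tau(\theta)(\Cs+\tau)\Gamma_\tau(\theta)\big] .
\end{align*}
We write $G_t:=\Gamma_{\tau_t}(\theta_t)$ and
\[ a_t:=\E\norm{G_ty}^2_{\Cs} ,\qquad A:=\sum_{t=1}^Ta_t . \]
These numbers are finite, because $\norm{\Gamma_\tau(\theta)}\le1$.

\subsection{Four Lemmas}

The first lemma replaces the first-order optimality condition of a minimizer.

\begin{lemma}\label{lem.gibbs}
Let $\varphi$ be $C^1$ near $\Theta$, and let $\theta$ have density proportional to $e^{-\beta\varphi}$ on $\Theta$. Then $\E\langle\nabla\varphi(\theta),\theta-\ths\rangle\le d/\beta$.
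\end{lemma}

\begin{proof}
For $s\in(0,1]$, the map $\theta\mapsto\ths+s(\theta-\ths)$ sends $\Theta$ into itself. Hence
\[ s^d\int_\Theta e^{-\beta\varphi(\ths+s(\theta-\ths))}\,d\theta\le\int_\Theta e^{-\beta\varphi(\theta)}\,d\theta , \]
with equality at $s=1$. The left derivative of the left-hand side at $s=1$ is therefore nonnegative, and this is the claim.
\end{proof}

The next two lemmas are deterministic.

\begin{lemma}\label{lem.step}
For every $t$,
\[ \langle\nabla\varphi_t(\theta_t),\theta_t-\ths\rangle\ge\norm{G_ty}^2_{\Cs}+\tau_t\I_{\tau_t}(\theta_t)+\Phi_{\tau_t}(\theta_t)-\Phi_{\tau_t}(\theta_{t-1})+y\trsp G_ty-\tr(G_t\Cs) . \]
\end{lemma}

\begin{proof}
Write $\tau=\tau_t$, $P=C_{\theta_t}+\tau$, $U=C_{\theta_{t-1}}+\tau$, $Q=\Cs+\tau$ and $G=G_t=P^{-1}-Q^{-1}$. Since $\theta\mapsto C_\theta$ is affine, the left-hand side equals
\[ \tr\big[(yy\trsp+\tau)P^{-1}(Q-P)P^{-1}\big]-\tr\big[U^{-1}(Q-P)\big] . \]
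Expanding both sides shows that $P^{-1}(Q-P)P^{-1}=GQG+G$. The first trace is thus
\[ \norm{Gy}_Q^2+\tau\I_\tau(\theta_t)+y\trsp Gy+\tau\tr G . \]
For the second trace, the definition of $D$ gives
\[ \tr\big[U^{-1}(Q-P)\big]=D(Q,U)-D(Q,P)-D(P,U)+\tr(GQ) . \]
Subtract, and use $D(P,U)\ge0$, $Q\succeq\Cs$ and $\tr(GQ)=\tr(G\Cs)+\tau\tr G$.
\end{proof}

The term $\tau\I_\tau$ in Lemma~\ref{lem.step} pays for the next decrease of $\tau$.

\begin{lemma}\label{lem.anneal}
For every $\theta\in\Theta$, $\frac{d}{d\tau}\Phi_\tau(\theta)=-\I_\tau(\theta)$. Moreover, for every $\tau>0$,
\[ \Phi_{\tau/\sqrt3}(\theta)\le\Phi_\tau(\theta)+\tau\I_\tau(\theta) . \]
\end{lemma}

\begin{proof}
Let $P_u=C_\theta+u$, $Q_u=\Cs+u$ and $\Delta=\Cs-C_\theta$. Differentiation gives
\[ \frac{d}{du}\Phi_u(\theta)=2\tr P_u^{-1}-\tr(P_u^{-1}Q_uP_u^{-1})-\tr Q_u^{-1}=-\I_u(\theta) . \]
Since $\Gamma_u(\theta)=P_u^{-1}\Delta Q_u^{-1}=Q_u^{-1}\Delta P_u^{-1}$, we have $\I_u(\theta)=\tr(P_u^{-2}\Delta Q_u^{-1}\Delta)$. For $0<u\le\tau$, comparing eigenvalues gives $P_u^{-2}\preceq(\tau/u)^2P_\tau^{-2}$ and $Q_u^{-1}\preceq(\tau/u)Q_\tau^{-1}$. Therefore $\I_u(\theta)\le(\tau/u)^3\I_\tau(\theta)$. Finally, $\int_{\tau/\sqrt3}^\tau(\tau/u)^3\,du=\tau$.
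\end{proof}

The last lemma bounds the effect of using the same $y$ at every step.

\begin{lemma}\label{lem.stein}
For every $t\le T$,
\[ \Big|\E\big[\tr(G_t\Cs)-y\trsp G_ty\big]\Big|\le\sqrt{a_t\big(J(\ths)+4\beta^2A\big)} . \]
\end{lemma}

\begin{proof}
Let $\mathcal G_s$ be the $\sigma$-field generated by $y,\theta_1,\dots,\theta_s$. Given $y$, the sequence $(\theta_1,\dots,\theta_T)$ has density
\[ Q(\theta_1,\dots,\theta_T\mid y)=\prod_{s=1}^T\frac{e^{-\beta\varphi_s(\theta_s)}}{\int_\Theta e^{-\beta\varphi_s}} . \]
Let $S:=\nabla_y\ln Q$, the gradient being taken with $\theta_1,\dots,\theta_T$ fixed. We have $\nabla_y\varphi_s(\theta)=2(C_\theta+\tau_s)^{-1}y$, and we can differentiate under the integral because $\Theta$ is compact. Since $(\Cs+\tau_s)^{-1}y$ is $\mathcal G_0$-measurable, we obtain
\[ S=-2\beta\sum_{s=1}^T\big(G_sy-\E[G_sy\mid\mathcal G_{s-1}]\big) . \]
The summands are martingale differences. They are orthogonal to each other, and to the $\mathcal G_0$-measurable vector $e:=\rho(y)-\Cs^{-1}y$. A conditional variance is at most a second moment, so
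\begin{equation}\label{eq.fisher}
\E\norm{e-S}^2_{\Cs}\le J(\ths)+4\beta^2A .
\end{equation}
Now fix $\theta_1,\dots,\theta_T$, so that $G_t$ is a constant matrix. The vector field $y\mapsto\pi(y)\,Q\,\Cs G_ty$ is $C^1$, and its divergence is
\[ \pi(y)\,Q\,\big[\tr(\Cs G_t)+(S-\rho(y))\trsp\Cs G_ty\big] . \]
By \eqref{H} and the bound $\norm S\le4\beta T\norm y$, the field and its divergence are integrable over $\R^N\times\Theta^T$. An integrable $C^1$ field on $\R^N$ with integrable divergence has a divergence of integral zero. Using Fubini's theorem and $\rho(y)=\Cs^{-1}y+e$, we get
\[ \E\big[\tr(G_t\Cs)-y\trsp G_ty\big]=\E\big[(e-S)\trsp\Cs G_ty\big] . \]
The Cauchy--Schwarz inequality and \eqref{eq.fisher} conclude the proof.
\end{proof}

\subsection{The Proof}

We first combine the lemmas into an inequality in which $A$ appears on both sides. We then deduce the three bounds, and end with the running time.

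\medskip\noindent\emph{1. A bound on $A$.}
Let $J=J(\ths)$ and $V_t:=\E\,\Phi_{\tau_{t+1}}(\theta_t)$ for $0\le t\le T$. The eigenvalues $x$ of $(C_{\theta_0}+\tau_1)^{-1}(\Cs+\tau_1)$ lie between $(1+N^{-1/2})^{-1}$ and $1+N^{-1/2}$. For such $x$ we have $x-1-\ln x\le x-2+1/x\le1/N$. Hence $V_0\le1$.

Apply Lemma~\ref{lem.gibbs} to $\varphi_t$, conditionally on $\mathcal G_{t-1}$. With Lemmas~\ref{lem.step}, \ref{lem.anneal} and~\ref{lem.stein}, this gives
\[ a_t+V_t-V_{t-1}\le\frac d\beta+\sqrt{a_t(J+4\beta^2A)} . \]
Sum over $t$, and use $\sum_t\sqrt{a_t}\le\sqrt{TA}$ and $4\beta^2T=1/4$:
\[ A+V_T\le1+4dT^{3/2}+\sqrt{TJA+A^2/4}\le1+4dT^{3/2}+TJ+A/2 . \]
Therefore
\begin{equation}\label{eq.key}
A/2+V_T\le1+4dT^{3/2}+TJ .
\end{equation}

\noindent\emph{2. Proof of \eqref{eq.score}.}
Let $v:=\E[y\trsp\Cs^{-1}y]$. Integration by parts gives $\E[\rho(y)\trsp y]=N$. Hence $v\le N+\sqrt{Jv}$, and so $v\le2N+J$. For $t>m$ we have $\tau_t\le N^{-1/2}$, because $3^{m/2}\ge\kappa N$. It follows that
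\[ \E\norm{(\Cs+\tau_t)^{-1}y-\Cs^{-1}y}^2_{\Cs}\le\tau_t^2\,v\le2+J/2 . \]
By convexity of the squared norm and by \eqref{eq.key},
\[ \E\norm{\wh-\Cs^{-1}y}^2_{\Cs}\le\frac{2A}m+4+J\le\frac8T+32\,d\sqrt T+4+9J\le35\,d\sqrt T+9J . \]

\noindent\emph{3. Proof of \eqref{eq.KL}.}
We have $\tau_{T+1}\le1/(\kappa N^{3/2})$. For $u\le1$ we have $\I_u(\theta)\le2\kappa N$, since $\norm{\Gamma_u(\theta)}\le1$. By the first part of Lemma~\ref{lem.anneal}, $\Phi_0\le\Phi_{\tau_{T+1}}+2$ on $\Theta$. Hence
\[ \E\,D(\Cs,C_{\thh})\le V_T+2\le3+4dT^{3/2}+TJ\le5dT^{3/2}+TJ . \]

\noindent\emph{4. Proof of \eqref{eq.lik}.}
Here $J=0$. With $G:=\Gamma_0(\theta_T)$,
\[ \ell(\thh)-\ell(\ths)=D(\Cs,C_{\thh})+y\trsp Gy-\tr(G\Cs) . \]
For $C\succeq I_N$ we have $0\preceq C^{-1}-(C+\tau)^{-1}\preceq\tau I_N$, so $\norm{G-G_T}\le\tau_T$. Replacing $G$ by $G_T$ thus changes the expectation by at most $2\kappa N\tau_T\le2\sqrt{3/N}\le5/2$. By Lemma~\ref{lem.stein} and \eqref{eq.key},
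\[ \E\big[y\trsp G_Ty-\tr(G_T\Cs)\big]\le2\beta A\le1/2+4dT . \]
The total is at most $5dT^{3/2}+4dT+3\le8dT^{3/2}$.

\medskip\noindent\emph{5. Running time.}
For $W\succeq0$, the map $C\mapsto\tr(WC^{-1})$ is convex on positive definite matrices. So $\varphi_t$ is convex. It takes its values in $[0,\norm y^2+2\kappa N]$ and is evaluated by a matrix inversion. We draw each $\theta_t$ using Theorem~\ref{thm.LV} with $\delta^{-1}=2T\kappa(N+\norm y^2)$. Given $y$, the exact and approximate runs can be coupled so that they differ with probability at most $T\delta$. The three random variables on the left of \eqref{eq.score}--\eqref{eq.lik} are at most $\kappa(N+\norm y^2)$ in absolute value. Each expectation therefore changes by at most $1$. \qed

\section{Proofs of Theorems~\ref{thm.oracle} and~\ref{thm.pred}}\label{app.oracle}

\subsection{Proof of Theorem~\ref{thm.oracle}}

The density of $y$ is a Gaussian convolution, so it is smooth and positive. Differentiating it gives
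\[ \sigma^2\rho(y)=y-\E[f\mid y]=\E[\varepsilon\mid y] . \]
In particular \eqref{H} holds. The draws of the algorithm are independent of $f$ given $y$. Hence, for every $\theta\in\Theta$,
\[ \E\norm{\fh-f}^2-\inf_g\E\norm{g(y)-f}^2=\sigma^4\,\E\norm{\wh-\rho(y)}^2\le\sigma^2\,\E\norm{\wh-\rho(y)}^2_{C_\theta} . \]
In the Gaussian case $\rho(y)=C_{\ths}^{-1}y$, and \eqref{eq.score} gives \eqref{eq.oracle}. In general, \eqref{eq.score} bounds the last expectation by $2J(\theta)+2(35d\sqrt T+9J(\theta))$, which gives \eqref{eq.oracle.mis}. \qed

\subsection{Proof of Theorem~\ref{thm.pred}}

We pass from likelihood to Hellinger distance by a sequential form of the argument of \citet{BC91}.

The rounded parameter lies in a finite set $\widetilde\Theta$ that does not depend on the data. Each coordinate takes at most $2+2pb/r\le4\kappa^2N^2$ values, so $\ln\card\widetilde\Theta\le dT$.

Rounding adds to $\widehat B$ a matrix between $0$ and $rI_p$, and to each $\widehat s_j$ a number in $[0,r]$. Hence $0\preceq C_{\widetilde\theta}-C_{\thh}\preceq\sigma^2I_N/(\kappa N)$. The quadratic term of $\ell$ does not increase, and the log-determinant increases by at most $1$. Applying \eqref{eq.lik} conditionally on the design gives
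\[ \E\big[\ell(\widetilde\theta)-\ell(\ths)\big]\le8dT^{3/2}+1 . \]
For fixed $\theta\in\widetilde\Theta$, let
\[ W(\theta):=\prod_{i=1}^N\frac1{1-H_{i-1}(\theta)}\sqrt{\frac{q_\theta(y_i\mid z_i,\mathcal D_{i-1})}{q_{\ths}(y_i\mid z_i,\mathcal D_{i-1})}} . \]
Given $\mathcal D_{i-1}$, the $i$-th factor has mean one. So $\E W(\theta)=1$, and Jensen's inequality gives $\E\ln W(\widetilde\theta)\le\ln\card\widetilde\Theta$. On the other hand, the predictive densities multiply to the likelihood, and $-\ln(1-x)\ge x$. Thus
\[ \ln W(\theta)\ge\sum_{i=0}^{N-1}H_i(\theta)-\frac{\ell(\theta)-\ell(\ths)}4 . \]
We conclude that $\sum_i\E H_i(\widetilde\theta)\le dT+2dT^{3/2}+1/4\le3dT^{3/2}$. \qed

\section{Proof of Proposition~\ref{prop.lower}}\label{app.lower}

We adapt the van Trees inequality \citep{GL95} to a target that depends on the data. The observations form an $n\times p$ matrix $Y$ with independent $\N(0,C)$ rows, where $C=I_p+B$. Let $E_1,\dots,E_d$ be a Frobenius-orthonormal basis of the symmetric matrices, with $d=p(p+1)/2$, and write $C^{-1}=\sum_a\omega_aE_a$. By Jensen's inequality it is enough to consider non-randomized estimators. If such an estimator is written $Y-W(Y)$, its excess risk is $\E\norm{W-YC^{-1}}_F^2$.

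Fix $\eta\in(0,1)$. Give $\omega$ a prior density $\chi^2$, where $\chi$ is smooth and compactly supported in the set where $I_p\prec C\prec(1+\eta)I_p$. Let $q$ be the joint density of $(\omega,Y)$, and let $Z:=\sum_aYE_a\,\partial_a\ln q$. Integrating by parts in $\omega$,
\[ \E\langle W-YC^{-1},Z\rangle=\sum_a\E\norm{YE_a}_F^2\ge nd . \]
For fixed $Y$ we have $\int\partial_a\partial_{a'}q\,d\omega=0$. Moreover $-\partial_a\partial_{a'}\ln q=\frac n2\tr(CE_aCE_{a'})-\partial_a\partial_{a'}\ln\chi^2$, and the last term is integrable under the prior. Hence
\begin{align*}
\E\norm Z_F^2&=\sum_{a,a'}\E\big[\langle YE_a,YE_{a'}\rangle\,(-\partial_a\partial_{a'}\ln q)\big]\\
&=\frac{n^2}2\sum_{a,a'}\E\big[\tr(E_aCE_{a'})\tr(CE_aCE_{a'})\big]+O(n) .
\end{align*}
The two $d\times d$ Gram matrices in this sum have norms at most $1+\eta$ and $(1+\eta)^2$, so the sum is at most $d(1+\eta)^3$. By the Cauchy--Schwarz inequality, the excess risk averaged over the prior is at least $2d/((1+\eta)^3+O(1/n))$. Let $n\to\infty$ and then $\eta\to0$. \qed

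\section{Proof of Theorem~\ref{thm.hard}}\label{app.hard}

Deriving hardness of learning from cryptography goes back at least to \citet{KV94}. Here we show that a matrix $B$ can make the smoother evaluate a branching program, using the encoding of connectivity by linear spans of \citet{KW93}.

\subsection{A Similarity Matrix That Evaluates a Circuit}

The theorem of \citet{Bar89} states the following. If $h$ has a circuit of fan-in two and depth $\Delta$, there are $L\le4^\Delta$ indices $i(l)$ and permutations $\pi_{l,0},\pi_{l,1}$ of $\{1,\dots,5\}$ such that $\pi_{L,x_{i(L)}}\circ\dots\circ\pi_{1,x_{i(1)}}$ is the identity when $h(x)=0$, and a $5$-cycle when $h(x)=1$.

By inserting identity permutations, we may assume that $i(l)$ runs cyclically through $1,\dots,\lambda$. We may also assume that all members of the family in (PRF) have the same length $L$, with $\lambda\le L\le\lambda^{O(1)}$.

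We use $p=10L+1$ tasks: a task $0$, and the triples $(l,v,\xi)\in\{1,\dots,L\}\times\{1,\dots,5\}\times\{0,1\}$. The design points are $n:=p^{\lceil c(c+2)\rceil}$ fixed distinct elements of $\{0,1\}^\lambda$, which exist when $\lambda$ is large. At the point $x$ we observe task $0$ and the $5L$ tasks $(l,v,x_{i(l)})$. Thus $N=n(5L+1)$, and the design does not depend on $h$.

\begin{lemma}\label{lem.span}
Let $\lambda$ be large and let $h$ belong to the family. There is a matrix $0\preceq B\preceq N^{11}I_p$ with the following property. If $f\in[-N,N]^N$ and $f^0(x)=0$ at every design point where $h(x)=0$, then
\[ \E\norm{\fh_B-f}^2\le2+\sum_x\big(5L+h(x)\big) . \]
\end{lemma}

\begin{proof}
Let $(e_{l,v})$ be an orthonormal basis indexed by the vertices $(l,v)\in\{0,\dots,L\}\times\{1,\dots,5\}$. Let $U$ be the matrix with rows
\[ u_{(l,v,\xi)}:=e_{l-1,v}-e_{l,\pi_{l,\xi}(v)},\qquad u_0:=N^{-3}(e_{0,1}-e_{L,1}) , \]
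and set $B:=N^{10}UU\trsp$. Then $\norm B\le2pN^{10}\le N^{11}$.

The smoother acts separately on each design point. Let $U_x$ and $f_x$ collect the rows of $U$ and the entries of $f$ observed at $x$, and let $R_x:=(I+N^{10}U_xU_x\trsp)^{-1}$. The variance at $x$ is $\tr[(I-R_x)^2]\le\operatorname{rank}U_x$. The squared bias is
\begin{equation}\label{eq.bias}
\norm{R_xf_x}^2\le f_x\trsp R_xf_x=\min_\psi\big\{\norm{f_x-U_x\psi}^2+N^{-10}\norm\psi^2\big\} .
\end{equation}
The $5L$ rows of $U_x$ other than $u_0$ are the edges of five disjoint paths from layer $0$ to layer $L$. Define $\psi$ on the vertices by $\psi=0$ on layer $0$ and by fitting $f_x$ exactly on these rows. Then $\norm\psi_\infty\le LN$.

If $h(x)=0$, the vertices $(0,1)$ and $(L,1)$ are on the same path. So $u_0$ is a multiple of the sum of the rows along this path, and $\operatorname{rank}U_x\le5L$. Since $f^0(x)=0$, the residual on task $0$ is at most $LN^{-2}$ in absolute value.

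If $h(x)=1$, these two vertices are on different paths. We add a constant to $\psi$ on the path through $(0,1)$, chosen to fit task $0$ exactly. This keeps the other residuals at zero and gives $\norm\psi_\infty\le3N^4$. Clearly $\operatorname{rank}U_x\le5L+1$.

In both cases the right-hand side of \eqref{eq.bias} is at most $L^2N^{-4}+45(L+1)N^{-2}$. This is at most $2/N$ for large $\lambda$, because $N\ge p^3$. Summing over $x$ proves the lemma.
\end{proof}

\subsection{The Cost of Not Knowing One Bit}

\begin{lemma}\label{lem.bit}
There are absolute constants $a,\gamma>0$ with the following property. Let $\xi$ be a uniform bit, $g\sim\N(0,a)$ and $\zeta\sim\N(0,1)$ be independent. Every estimator of $\xi g$ from $u=\xi g+\zeta$ has quadratic risk at least $1/2+3\gamma$.
\end{lemma}

\begin{proof}
Let $\phi_s$ be the density of $\N(0,s)$. Conditioning on $\xi$ shows that the smallest risk is
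\[ \E\var(\xi g\mid u)=\frac a{2(1+a)}+\frac{a^2}{2(1+a)^2}\int u^2\frac{\phi_1(u)\phi_{1+a}(u)}{\phi_1(u)+\phi_{1+a}(u)}\,du . \]
The first term is at least $1/2-1/(2a)$. For $a\ge1$, restricting the integral to $[1,2]$ shows that the second term is at least a positive constant times $a^{-1/2}$. The sum exceeds $1/2$ when $a$ is large enough.
\end{proof}

\subsection{The Reduction}

Suppose that an algorithm satisfying \eqref{eq.hard} exists. We clip its output to $[-N,N]^N$, which preserves \eqref{eq.hard}. Given query access to a function $h$, we proceed as follows.
\begin{enumerate}
\item Query $h$ at the $n$ design points. Draw independently $f^0(x)\sim\N(0,a\,h(x))$, and all other entries of $f$ from $\N(0,5L/\gamma)$.
\item Draw $y=f+\varepsilon$, run the algorithm, and compute $Z:=\norm{\widetilde f-f}^2-\sum_x(5L+h(x))$.
\item Accept with probability $1/2+Z/(8N^3)$, clipped to $[0,1]$.
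\end{enumerate}
This takes time polynomial in $\lambda$. The Gaussian variables can be simulated to any polynomial number of digits with exponentially small error. The event $\norm f_\infty>N$ has exponentially small probability and contributes $o(1)$ to $\E|Z|$. Outside this event, $|Z|\le4N^3$, so the clipping in the last step is inactive.

If $h$ belongs to the family, we condition on $h$ and $f$, and apply \eqref{eq.hard} and Lemma~\ref{lem.span}. Since $N\le np$ and $n^{1/c}\ge p^{c+2}$, we obtain for large $\lambda$
\[ \E Z\le2+p^cN^{1-1/c}+o(1)\le3+n/p\le\gamma n . \]

If $h$ is a uniformly random function, the entries of $f$ are independent, and the algorithm sees only $y$ and the fixed design. An entry with law $\N(0,5L/\gamma)$ cannot be estimated with risk below $1-\gamma/(5L)$. By Lemma~\ref{lem.bit}, an entry $f^0(x)$ cannot be estimated with risk below $1/2+3\gamma$. Since $\E h(x)=1/2$, we get $\E Z\ge2\gamma n$.

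The acceptance probabilities in the two cases differ by at least $(\gamma n-o(1))/(8N^3)$. This is inverse polynomial in $\lambda$, which contradicts (PRF). \qed

\end{document}
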